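\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Gr}{\mathcal{G}r}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\eps}{\epsilon}
\newcommand{\beps}{\bar\epsilon}
\newcommand{\height}{\mathrm{ht}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\terminology}[1]{{\bf #1}}

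\begin{document}

\title[Equivariant multiplicities of Mirkovi\'c-Vilonen cycles]{Weyl group symmetry and linear independence of equivariant multiplicities of Mirkovi\'c-Vilonen cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Muthiah conjectured that taking equivariant multiplicities of weight zero Mirkovi\'c-Vilonen cycles commutes with the Weyl group. He proved this for small coweights in type A, where the map is also injective. Baumann, Kamnitzer and Knutson proved equivariance in general. We extend their theorem to all weight spaces and to multiplicities that include loop rotation. We then determine, for every simple group and every self-dual highest weight, when the map is injective: this happens exactly when the Chevalley involution is a scalar on the zero weight space. We also have results for weights that are not self-dual.
\end{abstract}

\maketitle

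\section{Introduction}

The Geometric Satake equivalence \cite{MV} gives each irreducible representation $V(\lambda)$ of a reductive group a basis indexed by subvarieties of an affine Grassmannian, the Mirkovi\'c-Vilonen (MV) cycles. The Weyl group $W$ acts on the zero weight space $V(\lambda)_0$, and one would like to read the matrices of this action from the geometry of the cycles. Springer theory offers a model. By work of Joseph \cite{Joseph} and Hotta \cite{Hotta}, the equivariant multiplicities of the orbital varieties of a nilpotent orbit are linearly independent rational functions that span a Springer representation. The action of $W$ is then computed by a change of variables.

Muthiah \cite{Mu} carried this idea to the affine Grassmannian. He considered the linear map $\beps$ on $V(\lambda)_0$ that sends an MV cycle to its equivariant multiplicity at the origin. He proved that $\beps$ is $W$-equivariant for $\SL_d$ and $\lambda\le d\omega_1$, and conjectured that it always is. The conjecture was proved by Baumann, Kamnitzer and Knutson \cite[Theorem 1.5]{BKK}.

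Two questions remain. First, this theorem concerns a single weight space and ignores loop rotation. Second, equivariance determines the action of $W$ only if $\beps$ is injective. In Muthiah's range it is injective by Hotta's theorem, but this is no longer true in general.

\subsubsection{Main theorems}
Let $G$ be a simple simply connected group of rank $r$, and let $\bG$ be its Langlands dual group, with maximal torus $\bT$. Roots, weights and Dynkin types refer to $G$. The MV cycles lie in the affine Grassmannian of $\bG$. For a cycle $Z$ of weight $\mu$, let $\eps([Z])$ be its multiplicity at the fixed point $L_\mu$, equivariant for $\bT$ and for loop rotation. This is a rational function of the coroots of $G$ and a parameter $\hbar$. Its value at $\hbar=0$ is the $\bT$-equivariant multiplicity $\beps([Z])$. We extend $\eps$ and $\beps$ linearly, and we write $\bar s_i=\exp(e_i)\exp(-f_i)\exp(e_i)$.

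\begin{Theorem}[Theorem \ref{thm:exchange} in the main text]\label{intro:A}
Let $\lambda$ be any dominant weight and $\mu$ any weight. Suppose that $v\in V(\lambda)_\mu$ generates an irreducible module for the $i$-th root $\mathfrak{sl}_2$. Let $a$ and $b$ be maximal such that $e_i^av\ne0$ and $f_i^bv\neq0$. Then
\begin{equation}\label{eq:exchange}
\prod_{j=a-b+1}^{a}(\alpha_i^\vee+j\hbar)\cdot\eps(\bar s_iv)=\prod_{j=b-a+1}^{b}(\alpha_i^\vee-j\hbar)\cdot s_i\,\eps(v).
\end{equation}
\end{Theorem}

Such vectors span every weight space. The case $\mu=0$, $\hbar=0$ is the theorem of Baumann, Kamnitzer and Knutson.

Call a dominant weight $\lambda$ in the root lattice \terminology{faithful} if $\beps$ is injective on $V(\lambda)_0$, that is, if the weight zero MV cycles have linearly independent multiplicities. These are exactly the weights for which the multiplicities realize $V(\lambda)_0$ in the manner of Joseph and Hotta. Write $\lambda^*=-w_0\lambda$.

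\begin{Theorem}[Theorem \ref{thm:main} in the main text]\label{intro:B}
Let $\lambda=\lambda^*$ be a non-zero dominant weight in the root lattice. The following are equivalent.
\begin{enumerate}
\item $\lambda$ is faithful.
\item The Chevalley involution acts on $V(\lambda)_0$ by a scalar.
\item $\lambda$ appears in Table \ref{table}.
\end{enumerate}
\end{Theorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l}
$A_r$ & $k(\omega_1+\omega_r)$;\quad $\omega_j+\omega_{r+1-j}$;\quad $2k\omega_2$ if $r=3$\\
$B_r$, $r\ge3$ & $k\omega_1$;\quad $\omega_2,\dots,\omega_{r-1},2\omega_r$;\quad $2\omega_2$\\
$C_r$, $r\ge2$ & $2k\omega_1$;\quad $\omega_{2j}$ $(2j\le r)$;\quad $2\omega_2$;\quad $k\omega_2$ if $r=2$;\quad $2\omega_r$ if $r=3,4$\\
$D_r$, $r\ge4$ & $2k\omega_1$;\quad $\omega_{2j}$ $(2j\le r-2)$;\quad $2\omega_2$;\quad $\omega_{r-1}+\omega_r$ if $r$ is odd;\\
& $2\omega_{r-1},2\omega_r$ if $r$ is even;\quad $2k\omega_3,2k\omega_4$ if $r=4$\\
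$E_6$ & $\omega_2,\ 2\omega_2,\ \omega_1+\omega_6$\\
$E_7$ & $\omega_1,\ 2\omega_1,\ \omega_6,\ 2\omega_7$\\
$E_8$ & $\omega_8,\ 2\omega_8,\ \omega_1$\\
$F_4$ & $\omega_1,\ 2\omega_1,\ \omega_4,\ 2\omega_4$\\
$G_2$ & $\omega_1,\ 2\omega_1,\ \omega_2,\ 2\omega_2$
\end{tabular}
\medskip
\caption{The faithful self-dual weights (Bourbaki numbering, $k\ge1$).}\label{table}
\end{table}

Every weight is self-dual outside types $A_r$ $(r\ge2)$, $D_r$ ($r$ odd) and $E_6$. So Theorem \ref{intro:B} is a complete classification for all other simple groups. Without self-duality we prove the following. Here $P_\lambda$ is the parabolic subgroup attached to $\lambda$.

\begin{Theorem}[Theorems \ref{thm:rays}, \ref{thm:sl4} and \ref{thm:box} in the main text]\label{intro:C}
Let $\lambda\ne0$ be dominant and in the root lattice.
\begin{enumerate}
\item All multiples of $\lambda$ are faithful if and only if $\dim G/P_\lambda\le2r-1$ and $\lambda$ is not a multiple of the weight $\omega_3$ of $\SL_6$.
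\item For $\SL_2$ and $\SL_3$, $\lambda$ is always faithful. For $\SL_4$, it is faithful if and only if $\lambda-(\omega_1+2\omega_2+\omega_3)$ is not dominant.
\item For $\SL_n$, write $\lambda=(\lambda_1,\dots,\lambda_n)$ with sum zero. If $|\lambda_a|\le2$ for all $a$ and $\lambda\neq\lambda^*$, then $\lambda$ is faithful.
\end{enumerate}
\end{Theorem}

We do not obtain a complete classification of the faithful weights $\lambda\ne\lambda^*$ in types $A_r$ $(r\ge4)$, $D_r$ ($r\ge5$ odd) and $E_6$.

\subsection{Description of our work}

\subsubsection{Symmetry}
We first express $\eps(v)$ as a coordinate of an eigenvector of an explicit triangular operator on $V(\lambda)$. This uses the hyperplane section method of \cite{BKK}, where the case $\hbar=0$ is treated. Theorem \ref{intro:A} then follows by conjugating the operator by $(1-\hbar f_i)^{-\alpha_i^\vee/\hbar}$.

\subsubsection{Injectivity}
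Homogeneity of multiplicities shows that (1) implies (2) in Theorem \ref{intro:B}. The main work is to show that there is no other obstruction. We do this by writing weight zero vectors as Cartan products and separating their multiplicities by their poles.

\subsubsection{A remark about existing work}
Up to normalization, the coefficients in \eqref{eq:exchange} are those of the dynamical Weyl group of Tarasov, Etingof and Varchenko (see \cite{EV}). Braverman and Finkelberg \cite{BF} found this group in the equivariant intersection cohomology of slices in the affine Grassmannian, and Ginzburg and Riche \cite{GR} developed this further. Theorem \ref{intro:A} is a counterpart for fundamental classes, and our proof does not use their results. Exchange relations for multidegrees of orbital varieties with a scaling action go back to Di Francesco and Zinn-Justin \cite{DZ}.

Condition (2) of Theorem \ref{intro:B} has been studied for other reasons. The weights that satisfy it were classified by Millson and Toledano Laredo \cite{MTL} in type A, and by Le Floch and Smilga \cite{LS} when $-1\in W$. We rely on the latter classification. We also borrow from \cite{LS} the use of Cartan products to pass between highest weights. The equivalence with (1) appears to be new.

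\section{Notation and preliminaries}

\subsection{Some representation theory}
Let $\fg\supset\ft$ be the Lie algebra of $G$ and its Cartan subalgebra. We write $\Phi\supset\Phi^+$ for the roots and positive roots, $P\supset Q$ for the weight and root lattices, and $\theta$ and $\theta_s$ for the highest root and the highest short root. In simply laced types $\theta_s=\theta$. We normalize the invariant form so that $q_i=(\alpha_i,\alpha_i)/2$ equals $1$ for short $\alpha_i$. The Chevalley generators are $e_i,h_i,f_i$. The symbol $\doteq$ means equality up to a non-zero constant.

Fix highest weight vectors $v_\lambda\in V(\lambda)$, and let $v_\lambda^*$ be the coefficient of $v_\lambda$ in the weight decomposition. The Cartan product, normalized by $v_\lambda v_{\lambda'}=v_{\lambda+\lambda'}$, makes
\begin{equation}
R=\bigoplus_{\lambda\text{ dominant}}V(\lambda)
\end{equation}
a commutative ring on which $G$ acts. It is the ring of invariants in $\CC[G]$ of a maximal unipotent subgroup. Since $G$ is simply connected, $R$ is a unique factorization domain (see \cite[\S3]{PV}).

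For $\mu\in W\lambda$, let $y_\mu\in V(\lambda)$ be a non-zero vector of weight $\mu$, and put
\begin{equation}
u_\mu=y_\mu y_{-\mu}\in V(\lambda+\lambda^*)_0.
\end{equation}

\subsection{The Mirkovi\'c-Vilonen basis}
We follow the conventions of \cite{BKK}. Let $\Gr$ be the affine Grassmannian of $\bG$. Its $\bT$-fixed points $L_\mu$ are indexed by $\mu\in P$. Let $\Gr^\lambda$ be the $\bG(\CC[[t]])$-orbit of $L_\lambda$, and let $S_\mu$ be the orbit of $L_\mu$ under the loop group of the negative maximal unipotent subgroup. Then $\overline{S_\mu}=\bigcup_{\nu\ge\mu}S_\nu$.

The MV cycles of type $\lambda$ and weight $\mu$ are the closures of the irreducible components of $\overline{\Gr^\lambda}\cap S_\mu$. They have dimension $\height(\lambda-\mu)$, and their classes $[Z]$ form a basis of $V(\lambda)_\mu$. We take $v_\lambda=[L_\lambda]$.

\subsection{Equivariant multiplicities}
Let $A=\bT\times\GG_m$, where $\GG_m$ acts by loop rotation. Then $H^\bullet_A(\mathrm{pt})=\CC[x,\hbar]$, with $x\in P\otimes\CC$. The coroots $\alpha^\vee$ of $G$ are the roots of $\bG$, and they are linear functions of $x$. We choose $\hbar$ so that the affine roots of $\bG$ are $\alpha^\vee+k\hbar$. The Weyl group acts on $F=\CC(x,\hbar)$ through $x$.

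An MV cycle $Z$ is a projective $A$-variety with finitely many fixed points. Its equivariant multiplicities $\eps_\nu(Z)\in F$ are the coefficients in the localization formula $[Z]=\sum_\nu\eps_\nu(Z)[L_\nu]$; see \cite[\S4]{Brion}. We extend each $\eps_\nu$ to an $F$-linear form on $V(\lambda)\otimes F$. By definition $\eps=\eps_\mu$ on $V(\lambda)_\mu\otimes F$.

Let $\cL$ be the ample line bundle on $\Gr$ defined by the level one representations of the affine Lie algebra of $\bG$. We use the following result, which rests on work of Ginzburg and Vasserot.

\begin{Theorem}[{\cite[Theorem 1.3(ii) and \S4]{BKK}}]\label{thm:chevalley}
For each $\mu$ there is a section of $\cL$, an eigenvector for $A$ that does not vanish at $L_\mu$, whose divisor on any MV cycle $Z$ of weight $\mu$ is the combination of MV cycles $\sum_iq_i\,e_i[Z]$.
\end{Theorem}

Put
\begin{equation}
\chi_\mu=(\mu,x)+\tfrac12(\mu,\mu)\hbar.
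\end{equation}
Then
\begin{equation}\label{eq:chi}
\chi_{\mu+m\alpha_i}-\chi_\mu=mq_i\bigl(\alpha_i^\vee+(\langle\mu,\alpha_i^\vee\rangle+m)\hbar\bigr).
\end{equation}
The points $L_\mu$ and $L_{\mu+\alpha_i}$ are joined by an $A$-stable rational curve of degree $q_i$, with tangent weight $-\alpha_i^\vee-(\langle\mu,\alpha_i^\vee\rangle+1)\hbar$ at $L_\mu$. Hence the weight of $\cL$ at $L_\mu$ is $\chi_\mu$, up to a constant on each connected component of $\Gr$. Only differences of these weights will matter.

\section{Weyl group symmetry with loop rotation}

\subsection{Multiplicities as coordinates of eigenvectors}
Let $e=\sum_iq_ie_i$, and let $\chi$ be the operator on $V(\lambda)\otimes F$ that multiplies vectors of weight $\nu$ by $\chi_\nu$. The operator $\chi+e$ is block triangular, and the $\chi_\nu$ are distinct. So an eigenvector with eigenvalue $\chi_\mu$ is determined by its component $v$ of weight $\mu$, which can be arbitrary. This eigenvector is
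\begin{equation}\label{eq:path}
\tilde v=\sum_{p\ge0}\ \sum_{i_1,\dots,i_p}\ \prod_{l=1}^p\frac{q_{i_l}}{\chi_\mu-\chi_{\mu_l}}\cdot e_{i_p}\cdots e_{i_1}v,
\qquad \mu_l=\mu+\alpha_{i_1}+\dots+\alpha_{i_l}.
\end{equation}

\begin{Proposition}\label{prop:formula}
For $v\in V(\lambda)_\mu\otimes F$ we have $\eps(v)=v_\lambda^*(\tilde v)$.
\end{Proposition}

\begin{proof}
Let $Z$ have weight $\mu$. The divisor in Theorem \ref{thm:chevalley} has equivariant class $(c_1^A(\cL)-\chi_\mu)\cap[Z]$. Localizing at $L_\nu$ gives $\eps_\nu(e[Z])=(\chi_\nu-\chi_\mu)\eps_\nu([Z])$. In other words,
\[
\eps_\nu\circ(\chi+e)=\chi_\nu\,\eps_\nu.
\]
It follows that $\eps_\nu(\tilde v)=0$ for $\nu\ne\mu$. Cycles of weight greater than $\mu$ do not contain $L_\mu$, so $\eps_\mu(\tilde v)=\eps_\mu(v)$. Finally, the pushforward of $[Z]$ to a point is zero unless $Z$ is the point $L_\lambda$. Hence $\sum_\nu\eps_\nu=v_\lambda^*$. Apply this to $\tilde v$.
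\end{proof}

The same proof works with $\bT$ in place of $A$. So $\beps(v)$ is indeed the value of $\eps(v)$ at $\hbar=0$.

\subsection{The exchange relation}
Fix $i$, and abbreviate $\xi=\alpha_i^\vee$, $f=f_i$ and $h=h_i$. Let $\chi'$ multiply vectors of weight $\nu$ by $s_i\chi_\nu=\chi_{s_i\nu}$. Define
\begin{equation}
\phi=(1-\hbar f)^{-\xi/\hbar}=\sum_{n\ge0}\frac{\xi(\xi+\hbar)\cdots(\xi+(n-1)\hbar)}{n!}f^n.
\end{equation}
The sum is finite on $V(\lambda)$.

\begin{Lemma}\label{lem:conj}
We have $(\chi'+e)\phi=\phi(\chi+e)$.
\end{Lemma}

\begin{proof}
Split each weight into a multiple of $\alpha_i$ and an orthogonal part. This gives
\[
\chi+e=q_i\bigl(\tfrac12\xi h+\tfrac14\hbar h^2+e_i\bigr)+C,\qquad
\chi'+e=q_i\bigl(-\tfrac12\xi h+\tfrac14\hbar h^2+e_i\bigr)+C,
\]
where $C$ commutes with $f$. Write $\dot\phi$ for the derivative of $\phi$ with respect to $f$. The $\mathfrak{sl}_2$ relations give
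\[
[h,\phi]=-2f\dot\phi,\qquad [h^2,\phi]=-4f\dot\phi h+4f\dot\phi+4f^2\ddot\phi,\qquad [e_i,\phi]=\dot\phi h-f\ddot\phi.
\]
Therefore
\[
(\chi'+e)\phi-\phi(\chi+e)=q_i\bigl(\psi h-f\dot\psi\bigr),\qquad\text{where }\psi=(1-\hbar f)\dot\phi-\xi\phi.
\]
By the definition of $\phi$, we have $\psi=0$.
\end{proof}

\begin{Theorem}\label{thm:exchange}
Relation \eqref{eq:exchange} holds for every $v\in V(\lambda)_\mu$ that generates an irreducible module for the $i$-th root $\mathfrak{sl}_2$.
\end{Theorem}

\begin{proof}
Let $M$ be this module. Note that $\langle\mu,\alpha_i^\vee\rangle=b-a$. Let $s_i$ act on $V(\lambda)\otimes F$ through $F$. By Lemma \ref{lem:conj}, $s_i(\phi\tilde v)$ is an eigenvector of $\chi+e$ with eigenvalue $\chi_{s_i\mu}$.

By \eqref{eq:path}, the components of $\tilde v$ with weights in $\mu+\ZZ\alpha_i$ lie in $M\otimes F$. The same is then true of $s_i(\phi\tilde v)$. Its component of weight $s_i\mu$ is thus $c\,\bar s_iv$ for some $c\in F$, and
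\begin{equation}\label{eq:compare}
s_i(\phi\tilde v)=c\,\widetilde{\bar s_iv}.
\end{equation}
The operator $\phi$ does not change the coefficient of $v_\lambda$. So Proposition \ref{prop:formula} gives $s_i\eps(v)=c\,\eps(\bar s_iv)$.

To find $c$, compare the components of \eqref{eq:compare} of weight $\mu+a\alpha_i$, the highest weight of $M$. The operator $\phi$ does not change this component of $\tilde v$ either. By \eqref{eq:chi} and \eqref{eq:path} we get
\[
\frac{e_i^av/a!}{\prod_{j=b-a+1}^b(\xi-j\hbar)}=c\cdot\frac{(-1)^b\,e_i^b\bar s_iv/b!}{\prod_{j=a-b+1}^a(\xi+j\hbar)}.
\]
The numerators are equal. Indeed, realize $M$ in $\CC[X,Y]$ with $e_i=X\partial_Y$ and $v=X^bY^a$. Then $\bar s_iv=(-1)^bX^aY^b$, and both numerators are $X^{a+b}$. This determines $c$ and proves \eqref{eq:exchange}.
\end{proof}

\subsection{Setting $\hbar=0$}
From now on we work with $\beps$. The next proposition collects what we need. Parts (1) and (2) are essentially contained in \cite{BKK}.

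\begin{Proposition}\label{prop:basic}
Let $v\in V(\lambda)_\mu$.
\begin{enumerate}
\item $\beps(\bar s_iv)=(\alpha_i^\vee)^{-\langle\mu,\alpha_i^\vee\rangle}s_i\beps(v)$. In particular, $\beps$ is $W$-equivariant on $V(\lambda)_0$.
\item $\beps:R\to\CC(x)$ is a ring homomorphism. The function $\beps(v)$ is homogeneous of degree $-\height(\lambda-\mu)$, and it is non-zero if $v$ is the class of an MV cycle.
\item For $\alpha\in\Phi^+$, the order of the pole of $\beps(v)$ along $\alpha^\vee=0$ is at most the number of $m\ge1$ such that $\mu+m\alpha$ is a weight of $V(\lambda)$.
\item For every $\mu\in P$,
\[
\beps(y_\mu)\doteq\prod_{\alpha\in\Phi^+}(\alpha^\vee)^{\min(0,\langle\mu,\alpha^\vee\rangle)},\qquad
\beps(u_\mu)\doteq\prod_{\alpha\in\Phi^+}(\alpha^\vee)^{-|\langle\mu,\alpha^\vee\rangle|}.
\]
\item Let $\tau$ be a diagram automorphism, acting on $R$ by $\tau v_\lambda=v_{\tau\lambda}$ and $\tau e_i=e_{\tau i}\tau$, $\tau f_i=f_{\tau i}\tau$. Then $\beps(\tau v)=\tau\beps(v)$.
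\end{enumerate}
\end{Proposition}

\begin{proof}
Part (1) is \eqref{eq:exchange} at $\hbar=0$.

At $\hbar=0$ the operator $\chi+e$ lies in $\fg\otimes\CC(x)$, so it is a derivation of $R\otimes\CC(x)$. A product of eigenvectors is then an eigenvector, and $\beps$ is multiplicative by Proposition \ref{prop:formula}. The denominators in \eqref{eq:path} become $(\mu-\mu_l,x)$, which gives homogeneity, (3) and (5).

For an MV cycle $Z$, the numbers $v_\lambda^*(e_{i_p}\cdots e_{i_1}[Z])$ are non-negative by Theorem \ref{thm:chevalley}. They are not all zero, because $V(\lambda)$ is irreducible. For real and strictly dominant $x$ all the denominators are negative, so $\beps([Z])\ne0$.

Part (4) follows from (1) by induction, starting with $\beps(v_\lambda)=1$.
\end{proof}

\section{The Chevalley involution as an obstruction}

In the rest of the paper, $\lambda$ is dominant and lies in $Q$ unless we say otherwise. Equivalently, $V(\lambda)_0\ne0$.

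\subsection{Pure weights}
Let $\sigma$ be the diagram automorphism $-w_0$, let $\bar w_0\in G$ lift $w_0$, and put $\Theta=\bar w_0\sigma$. This is a ring automorphism of $R$ that maps $V(\lambda)_\mu$ to $V(\lambda^*)_{-\mu}$. If $\lambda=\lambda^*$, its restriction to $V(\lambda)_0$ is the action of the Chevalley involution, which is defined up to a scalar. Call a self-dual $\lambda$ \terminology{pure} if this restriction is a scalar.

\begin{Lemma}\label{lem:monoid}
Let $\lambda,\nu\in Q$ be dominant.
\begin{enumerate}
\item If $\lambda$ is self-dual and faithful, then it is pure.
\item If $\lambda+\nu$ is faithful, then so is $\lambda$.
\item If $\lambda$ and $\nu$ are self-dual and $\lambda+\nu$ is pure, then so is $\lambda$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $v\in V(\lambda)_0$, Proposition \ref{prop:basic} gives
\[
\beps(\Theta v)(x)=\beps(v)(-x)=(-1)^{\height\lambda}\beps(v)(x).
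\]
This proves (1). For (2) and (3), multiply $V(\lambda)_0$ by a non-zero vector in $V(\nu)_0$ and use that $R$ is a domain. In (3), choose this vector to be an eigenvector of $\Theta$.
\end{proof}

\subsection{Listing the pure weights}

\begin{Proposition}\label{prop:pure}
Every non-zero pure weight appears in Table \ref{table}.
\end{Proposition}

If $-1\in W$, then $\Theta=\bar w_0$. In these types, the main theorem of \cite{LS} states that $w_0$ acts on $V(\lambda)_0$ by $\pm1$ exactly when $\lambda$ is zero or is one of the weights of Table \ref{table}. We must treat types $A_{n-1}$ $(n\ge3)$, $D_r$ ($r\ge5$ odd) and $E_6$. Type A is also in \cite{MTL}, but the following lemma handles all three.

\begin{Lemma}\label{lem:ufd}
Let $\lambda=\omega_{i_1}+\dots+\omega_{i_m}$ be pure. Let $v_k\in V(\omega_{i_k})$ be non-zero vectors of weights $\mu_k$, with $\sum_k\mu_k=0$. Then $\Theta$ permutes the lines $\CC v_k$, counted with multiplicity. In particular, the multiset of pairs $(\omega_{i_k},\mu_k)$ is stable under $(\omega,\mu)\mapsto(\omega^*,-\mu)$.
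\end{Lemma}

\begin{proof}
The $v_k$ are irreducible elements of $R$, since their degrees are fundamental weights. Their product is an eigenvector of $\Theta$. Now use unique factorization.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pure}]
Let $\lambda\ne0$ be pure. Suppose that $\lambda=\lambda'+\lambda''$, where $\lambda'$ and $\lambda''$ are non-zero self-dual dominant weights, not necessarily in $Q$, with no fundamental weight in common. They are congruent modulo $Q$. So $V(\lambda')$ and $V(\lambda'')$ share a non-zero weight $\mu$, namely a minuscule weight or $\theta_s$. By self-duality, $-\mu$ is also a weight of $V(\lambda'')$.

Write $\mu$ as a sum of weights of the fundamental constituents of $\lambda'$, and write $-\mu$ similarly for $\lambda''$. By Lemma \ref{lem:ufd}, the first group of pairs is stable by itself. Hence $\mu=-\mu$, which is a contradiction. So $\lambda$ is a multiple of a self-dual $\omega_i$, or of some $\omega_i+\omega_i^*$.

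Lemma \ref{lem:ufd} gives three further tests for a fundamental weight $\omega$.
\begin{enumerate}[(a)]
\item If $V(\omega)$ has a non-zero weight $\mu$ of multiplicity at least two, then $\omega+\omega^*$ is not pure. Take $v_1\in V(\omega)_\mu$, and take $v_2\in V(\omega^*)_{-\mu}$ not proportional to $\Theta v_1$.
\item Suppose that $V(\omega)$ has distinct non-zero weights with $\mu_1+\mu_2=\mu_3+\mu_4\ne0$. Then $2\omega+2\omega^*$ is not pure. Use $\mu_1,\mu_2$ for $\omega$ and $-\mu_3,-\mu_4$ for $\omega^*$.
\item If $\omega=\theta$, then $3\omega$ is not pure. Use three roots with sum zero.
\end{enumerate}
By Lemma \ref{lem:monoid}(3), higher multiples in $Q$ are then not pure either.

In type $A_{n-1}$, we have $\lambda=k(\omega_j+\omega_{n-j})$ with $j\le n/2$. If $j\geq2$ and $n\ne4$, test (b) applies to $\omega_j$. Use the weights indexed by the $j$-subsets $\{1,2\}\cup I$, $\{3,4\}\cup I$, $\{1,3\}\cup I$ and $\{2,4\}\cup I$. So $k=1$ in these cases.

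In type $D_r$, test (c) applies to $\omega_2$. Test (a) applies to $\omega_j$ for $3\le j\le r-2$, since $\omega_{j-2}$ has multiplicity $r-j+2$ in $\Lambda^j\CC^{2r}$. Test (b) applies to $\omega_r$, using half-spin weights that vary in only four coordinates. Since $k\omega_j\in Q$ exactly when $kj$ is even $(j\le r-2)$, this leaves the weights in the table.

In type $E_6$, test (c) applies to $\omega_2$. Test (a) applies to $\omega_3$, since $\omega_6$ has multiplicity five in $V(\omega_3)=\Lambda^2V(\omega_1)$. Test (b) applies to $\omega_1$, using two opposite pairs of weights in the ten-dimensional summand for a Levi subalgebra of type $D_5$.

It remains to exclude $\omega_4$ in type $E_6$. We have $\Lambda^2\fg=\fg\oplus V(\omega_4)$. The Chevalley involution is $+1$ on $\Lambda^2\ft$ and $-1$ on the $36$ vectors $e_\alpha\wedge e_{-\alpha}$. Removing the six-dimensional zero weight space of $\fg$ leaves both eigenvalues.
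\end{proof}

\section{Faithfulness of the weights in the table}

We divide Table \ref{table} into four groups. Throughout, we use that the kernel of $\beps$ on $V(\lambda)_0$ is a proper $W$-submodule, by Proposition \ref{prop:basic}.

\subsection{The infinite families}\label{sec:families}
For a non-empty set $J$ of nodes, let $R_J\subset R$ be the subring generated by the $V(\omega_j)$ with $j\in J$. It has dimension $\dim G/P_J+|J|$, where $G/P_J$ is the corresponding partial flag variety. Let $I_J\subset R_J$ be the sum of the kernels of $\beps$ on all the weight spaces $V(\lambda)_\mu\subset R_J$; here $\lambda$ need not lie in $Q$. Let $K_J\subset\CC(x)$ be the field generated by the ratios $\beps(v)/\beps(v')$, with $v$ and $v'$ in the same such weight space.

\begin{Lemma}\label{lem:height}
$I_J$ is a prime ideal of height $\dim G/P_J-r-\trdeg K_J$. Moreover, $\trdeg K_J\le r-1$.
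\end{Lemma}

\begin{proof}
The ideal $I_J$ is the kernel of the homomorphism from $R_J$ to the group ring $\CC(x)[P\times P]$ that sends $v\in V(\lambda)_\mu$ to $\beps(v)z^{(\lambda,\mu)}$. The image is a graded domain. Its degrees generate a lattice of rank $|J|+r$, and its field of degree zero fractions is $K_J$. So the image has dimension $\trdeg K_J+|J|+r$. The last claim holds because the elements of $K_J$ are homogeneous of degree zero in $x$.
\end{proof}

\begin{Proposition}\label{prop:families}
We have $I_J=0$ in the following cases and in their images under diagram automorphisms:
\begin{enumerate}
\item types $B_r$, $C_r$ and $D_r$, with $J=\{1\}$;
\item type $A_{n-1}$, with $J=\{1,n-1\}$ or $J=\{1,2\}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\varepsilon_a$ be the standard weights and $x_a$ the standard coordinates.

(1) Put $c=2,1,0$ in types $B,C,D$ respectively. By Proposition \ref{prop:basic}(4),
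\[
\beps(u_{\varepsilon_a})^{-1}\doteq x_a^c\prod_{b\ne a}(x_a^2-x_b^2).
\]
The lexicographic leading monomial of this polynomial is $x_1^2\cdots x_{a-1}^2x_a^{2(r-a)+c}$. These monomials are multiplicatively independent for $a\le r$ in types $B$ and $C$, and for $a\le r-1$ in type $D$. So the corresponding functions are algebraically independent. Taking ratios, $\trdeg K_J$ is at least $r-1$, $r-1$, $r-2$ respectively. Since $\dim G/P_J$ is $2r-1$, $2r-1$, $2r-2$, Lemma \ref{lem:height} gives height zero.

(2) In both cases $\dim G/P_J=2n-3$, so we need $\trdeg K_J\ge n-2$. For $J=\{1,n-1\}$, argue as above with $\beps(u_{\varepsilon_a})^{-1}\doteq\prod_{b\ne a}(x_a-x_b)$ for $a\le n-1$. For $J=\{1,2\}$, Proposition \ref{prop:basic}(4) gives
\[
\beps(y_{\varepsilon_a+\varepsilon_b})\doteq(x_a-x_b)\,\beps(y_{\varepsilon_a})\,\beps(y_{\varepsilon_b}).
\]
Comparing $y_{\varepsilon_a+\varepsilon_b}y_{\varepsilon_c}$ with $y_{\varepsilon_a+\varepsilon_c}y_{\varepsilon_b}$, we see that $K_J$ contains all the ratios $(x_a-x_b)/(x_a-x_c)$. They generate a field of transcendence degree $n-2$.
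\end{proof}

Since $B_2=C_2$, this covers every entry of Table \ref{table} that involves $k$.

\subsection{Twice a dominant root}\label{sec:roots}
Choose root vectors with $(e_\alpha,e_{-\alpha})=1$. The split Casimir operator acts on the Cartan component of $V(\lambda)\otimes V(\lambda)$ by $(\lambda,\lambda)$. So for $v,v'\in V(\lambda)_0$ we have, in $R$,
\begin{equation}
(\lambda,\lambda)\,vv'=\sum_{\alpha\in\Phi}(e_\alpha v)(e_{-\alpha}v').
\end{equation}
Consequently $V(2\lambda)_0$ is spanned by the products $V(\lambda)_\mu\cdot V(\lambda)_{-\mu}$ with $\mu\ne0$.

\begin{Proposition}\label{prop:roots}
The weights $\theta_s$, $2\theta_s$, $\theta$ and $2\theta$ are faithful. The dimension of $V(2\theta_s)_0$ is the number of short positive roots.
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:monoid}(2), it suffices to treat $2\theta_s$ and $2\theta$.

The non-zero weights of $V(\theta_s)$ are the short roots. So the $u_\beta$, for short $\beta\in\Phi^+$, span $V(2\theta_s)_0$. If $\beta$ is short and $\alpha\neq\beta$ is a positive root, then $|\langle\beta,\alpha^\vee\rangle|\le1$. By Proposition \ref{prop:basic}(4), $\beps(u_\beta)$ has a double pole along $\beta^\vee=0$ and no other double pole. Hence these functions are linearly independent.

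It remains to treat $2\theta$ in types $B_r$ $(r\ge3)$, $F_4$ and $G_2$, since type $C_r$ is covered by \S\ref{sec:families}. Identify $V(\theta)$ with $\fg$. The Cartan products $t_\beta=e_\beta e_{-\beta}$, for $\beta\in\Phi^+$, span $V(2\theta)_0$, and $W$ permutes them. Let $U$ be the span of the $t_\beta$ with $\beta$ short.

Let $\alpha\in\Phi^+$ be long. Then $\beps(t_\alpha)$ has a double pole along $\alpha^\vee=0$. For a positive root $\beta\ne\alpha$, the $\alpha$-string through $\beta$ has at most two elements. By Proposition \ref{prop:basic}(3), $\beps(t_\beta)$ has at most a simple pole along $\alpha^\vee=0$. So the $t_\alpha$ with $\alpha$ long are linearly independent modulo $U$, and the kernel of $\beps$ lies in $U$.

We have the standard decomposition
\[
\Sym^2\fg=V(2\theta)\oplus V(2\theta_s)\oplus\CC,
\]
with an extra summand $\Lambda^4\CC^{2r+1}$ in type $B_r$. The zero weight space of $\Sym^2\fg$ has dimension $\binom{r+1}2+|\Phi^+|$, and that of the extra summand has dimension $\binom r2$. It follows that $\dim U$ is $r-1$, $9$ and $2$ in types $B_r$, $F_4$ and $G_2$.

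Now $U$ is a quotient of the permutation module on short roots modulo $\pm1$. The irreducible summands of this module have dimensions $1,r-1$ in type $B_r$ and $1,2$ in type $G_2$. In type $F_4$ they have dimensions $1,2,9$, because the action has three orbits on pairs and preserves a partition into three orthogonal frames. In each case $U$ is irreducible. Finally, $\beps(t_\beta)\ne0$ by Proposition \ref{prop:basic}(2), since root spaces are one-dimensional. So $\beps$ is injective on $U$.
\end{proof}

\subsection{Irreducible zero weight spaces}\label{sec:irred}
If $V(\lambda)_0$ is an irreducible $W$-module, then $\lambda$ is faithful. The cases we need are known (see \cite{Reeder}), and we recall short proofs.

Let $\omega$ be minuscule, with stabilizer $W_\omega$. The irreducible summands of $\End V(\omega)$ are indexed by the $\mu\in W\omega^*$ such that $\omega+\mu$ is dominant. These are the $W_\omega$-dominant elements of $W\omega^*$, so there are $|W_\omega\backslash W/W_\omega|$ of them. Each summand has a non-zero zero weight space. On the other hand, $(\End V(\omega))_0=\CC[W/W_\omega]$ has at most $|W_\omega\backslash W/W_\omega|$ irreducible summands. So each summand of $\End V(\omega)$ has an irreducible zero weight space. This covers:
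\begin{itemize}
\item $\omega_j+\omega_{r+1-j}$ in type $A_r$;
\item $\omega_2,\dots,\omega_{r-1},2\omega_r$ in type $B_r$, using the spin module;
\item the $\omega_{2j}$, and $\omega_{r-1}+\omega_r$ or $2\omega_{r-1},2\omega_r$, in type $D_r$, using the half-spin modules;
\item $\omega_1+\omega_6$ in type $E_6$, and $\omega_6$ and $2\omega_7$ in type $E_7$.
\end{itemize}

In type $C_r$, for $2j\le r$, we have $\Lambda^{2j}\CC^{2r}=\CC\oplus V(\omega_2)\oplus\dots\oplus V(\omega_{2j})$. Its zero weight space is the permutation module of $S_r$ on $j$-subsets, with the sign changes acting trivially. This module has $j+1$ irreducible summands, so $V(\omega_{2j})_0$ is irreducible.

In type $E_8$, we have $\Sym^2\fg=V(2\theta)\oplus V(\omega_1)\oplus\CC$. Its zero weight space is $\Sym^2\ft\oplus\CC[\Phi/\pm1]$. By \S\ref{sec:roots}, $V(2\theta)_0\cong\CC[\Phi/\pm1]$, so $V(\omega_1)_0\oplus\CC\cong\Sym^2\ft$. The module $\CC[\Phi/\pm1]$ has three irreducible summands, as $W$ has three orbits on pairs. It has $\Sym^2\ft$ as a proper quotient. Hence $V(\omega_1)_0$ is irreducible.

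\subsection{The weight $2\omega_r$ in types $C_3$ and $C_4$}\label{sec:sporadic}
We have $\Sym^2V(\omega_3)=V(2\omega_3)\oplus\fg$ in type $C_3$, and $\Sym^2V(\omega_4)=V(2\omega_4)\oplus V(2\omega_2)\oplus\CC$ in type $C_4$. Counting zero weights, $\dim V(2\omega_r)_0$ is $7-3=4$ for $r=3$, and $23-12-1=10$ for $r=4$.

The extremal weights of $V(\omega_r)$ are the sign vectors $\mu\in\{\pm1\}^r$. Let $\Delta=\prod_{a<b}(x_a-x_b)$. By Proposition \ref{prop:basic}(4),
\[
\beps(u_\mu)\doteq\frac{\Delta(\mu_1x_1,\dots,\mu_rx_r)^2}{\prod_ax_a\prod_{a<b}(x_a^2-x_b^2)^2}.
\]
Let $N$ be the span of these functions. It is a cyclic module for the group of sign changes, so it is multiplicity free. Its dimension is the number of subsets $S$ that occur as the set of variables with odd exponent in a monomial of $\Delta^2$.

Every $S$ of even size occurs. By symmetry it is enough to note that $\Delta^2$ contains $x_1^4x_2^2$ and $x_1^3x_2^3$ when $r=3$, and contains $x_1^6x_2^4x_3^2$, $x_1^5x_2^5x_3^2$ and $x_1^5x_2^5x_3x_4$ when $r=4$. So $\dim N=2^{r-1}$. This settles $r=3$.

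For $r=4$, the space $V(\omega_4)_0$ has dimension two and is fixed by the sign changes. By \S\ref{sec:irred}, its image under $\beps$ has a basis $g_1,g_2$. The functions $g_1^2,g_1g_2,g_2^2$ are linearly independent, and they lie in $\beps(V(2\omega_4)_0)$. They are fixed by the sign changes, so their span meets $N$ in dimension at most one. Thus $\beps$ has rank at least $8+3-1=10$, and it is injective.

\subsection{The classification}
Sections \ref{sec:families} to \ref{sec:sporadic} show that every weight in Table \ref{table} is faithful. Together with Lemma \ref{lem:monoid}(1) and Proposition \ref{prop:pure}, this proves the following.

\begin{Theorem}\label{thm:main}
A non-zero self-dual dominant weight in $Q$ is faithful if and only if it is pure, and this holds if and only if it appears in Table \ref{table}.
\end{Theorem}

\section{Weights that need not be self-dual}

\subsection{Multiples of a weight}

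\begin{Theorem}\label{thm:rays}
All multiples of $\lambda\ne0$ are faithful if and only if $\dim G/P_\lambda\le2r-1$ and $\lambda$ is not a multiple of the weight $\omega_3$ of $\SL_6$.
\end{Theorem}

\begin{proof}
The domain $B=\bigoplus_kV(k\lambda)$ has dimension $\dim G/P_\lambda+1$. It is graded by weights, which span a lattice of rank $r$. A fraction $v/v'$ of two elements of the same weight is a fraction of elements of weight zero: multiply both by $\prod_{w\ne1}\bar wv'$. So the weight zero subring $B_0$ has transcendence degree $\dim G/P_\lambda+1-r$.

If all multiples of $\lambda$ are faithful, then by homogeneity $\beps$ embeds $B_0$ in $\CC(x)$. Hence $\dim G/P_\lambda\le2r-1$.

The partial flag varieties of dimension at most $2r-1$ are those of Proposition \ref{prop:families} (with $B_2=C_2$), their quotients, and the Grassmannian of $3$-planes in $\CC^6$. In the last case, $2k\omega_3$ is not faithful for $k\ge2$ by Theorem \ref{thm:main}. In the other cases Proposition \ref{prop:families} applies.
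\end{proof}

\subsection{Type A in rank at most three}
For $\SL_2$ and $\SL_3$, every weight is faithful by Proposition \ref{prop:families}. For $\SL_4$ we can describe the kernel exactly.

\begin{Theorem}\label{thm:sl4}
Let $G=\SL_4$ and $\nu=\omega_1+2\omega_2+\omega_3$. There is a non-zero $g\in V(\nu)_0$ such that the kernel of $\beps$ on $V(\lambda)_0$ is $g\cdot V(\lambda-\nu)_0$ if $\lambda-\nu$ is dominant, and is zero otherwise.
\end{Theorem}

\begin{proof}
Take $J=\{1,2,3\}$. The proof of Proposition \ref{prop:families} shows that $\trdeg K_J=2$. By Lemma \ref{lem:height}, $I_J$ has height one. So it is generated by one element $g$, which lies in some $V(\nu')_\mu$.

By Proposition \ref{prop:basic}(1), each $\bar s_ig$ lies in $I_J$, so it is a multiple of $g$. Hence $\mu=0$ and $\nu'\in Q$. By Proposition \ref{prop:families}, $\nu'$ involves all three fundamental weights. By Theorem \ref{thm:main}, $\nu$ is not faithful, so $\nu-\nu'$ is dominant. Since $\omega_1+\omega_2+\omega_3\notin Q$, we conclude that $\nu'=\nu$.
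\end{proof}

\subsection{Type A with entries between $-2$ and $2$}
For $\SL_n$, write $\lambda=(\lambda_1,\dots,\lambda_n)$ with sum zero. The range of \cite{Mu} is $\lambda_n\ge-1$.

\begin{Theorem}\label{thm:box}
If $|\lambda_a|\le2$ for all $a$ and $\lambda\ne\lambda^*$, then $\lambda$ is faithful.
\end{Theorem}

\begin{proof}
We use induction on $n$. If $\lambda_n\ge-1$ or $\lambda_1\le1$, then $V(\lambda)_0$ is irreducible by Schur-Weyl duality, and we are done. Otherwise $\lambda=(2,\lambda',-2)$. Here $\lambda'$ is a weight of $\SL_{n-2}$ that is not self-dual, so it is faithful by induction. Let $v\in V(\lambda)_0$ satisfy $\beps(v)=0$.

\emph{Step 1: $e_\alpha^2v=0$ for every root $\alpha$.}
The weight $\lambda-2\theta$ is a sum of roots of $\SL_{n-2}$, so $V(\lambda)_{2\theta}=V(\lambda')_0$. By \eqref{eq:path}, the two meanings of $\beps$ on this space agree. Thus $\beps$ is injective on it, with values in the functions of $x_2,\dots,x_{n-1}$.

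Apply $\bar s_{n-1},\dots,\bar s_2$ in turn and use Proposition \ref{prop:basic}(1). We find that $\beps$ is injective on $V(\lambda)_{2\alpha_1}$. Its values there are $\prod_{b\ge3}(x_2-x_b)^{-2}$ times functions of $x_3,\dots,x_n$. So it remains injective after restriction to the hyperplane $x_1=x_2$.

The weight $3\alpha_1$ does not occur in $V(\lambda)$. Hence the terms of \eqref{eq:path} for $v$ with a double pole along $x_1=x_2$ are those with $i_1=i_2=1$. This gives
\[
\bigl((x_1-x_2)^2\beps(v)\bigr)\big|_{x_1=x_2}=\tfrac12\,\beps(e_1^2v)\big|_{x_1=x_2}.
\]
Therefore $e_1^2v=0$. Since the kernel of $\beps$ is $W$-stable, the claim follows.

\emph{Step 2: $v=0$.}
Let $c=(c_1,\dots,c_4)$ be the transpose of the partition $\lambda+(2,\dots,2)$. Then $c_1+\dots+c_4=2n$, $c_1<n$ and $c_4>0$. Also $c_1+c_4\ne n$, because $\lambda\ne\lambda^*$.

Skew Howe duality for $\Lambda(\CC^n\otimes\CC^4)$ identifies $V(\lambda)_0$ with the space of $\GL_4$-highest weight vectors of weight $c$ in $(\Lambda^2\CC^4)^{\otimes n}$. For $\alpha=\varepsilon_a-\varepsilon_b$, the operator $e_\alpha^2$ becomes a non-zero multiple of the contraction of the factors $a$ and $b$ by the wedge product. View $\Lambda^2\CC^4$ as the vector representation of $\mathrm{SO}_6$. By Step 1, $v$ is a traceless tensor of degree $n$. It is a highest weight vector of weight
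\[
(p_1,p_2,p_3)=(c_1+c_2-n,\ c_1+c_3-n,\ c_1+c_4-n),\qquad p_3\ne0.
\]

By Weyl's theorem \cite[Chapter V]{Weyl}, the traceless tensors of degree $n$ are a sum of irreducible $\mathrm O_6$-modules labelled by partitions of $n$. Highest weights of $\mathrm{SO}_6$ with $p_3\ne0$ arise only from the partitions with exactly three rows, and the partition is then $(p_1,p_2,|p_3|)$. But in our case
\[
p_1+p_2+|p_3|=\max(2c_1-n,\ n-2c_4)<n.
\]
So $v=0$.
\end{proof}

\begin{Remark}
Lemma \ref{lem:monoid}(2) and Theorem \ref{thm:main} also restrict the cases we have left open. If $\nu\in Q$ is a non-zero self-dual dominant weight outside Table \ref{table} and $\lambda-\nu$ is dominant, then $\lambda$ is not faithful. Take $\nu=\omega_1+\omega_2+\omega_{r-1}+\omega_r$ in type $A_r$ $(r\ge4)$, $\nu=\omega_1+\omega_3$ in type $D_r$ ($r\ge5$ odd), and $\nu=\omega_4$ in type $E_6$. It follows that no strictly dominant weight is faithful in these types.
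\end{Remark}

\end{document}
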